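\documentclass{amsart}

\usepackage{amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\definition}[1]{\textit{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\setm}{\smallsetminus}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\vspan}{span}

\title[Gray Codes for the Faces of Hyperplane Arrangements]{Gray Codes for the Faces \\ of Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

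\begin{document}

\begin{abstract}
We show that the faces of any real central hyperplane arrangement can be listed so that, of any two consecutive faces, one is a facet of the other.
The list can start and end at any two distinct regions.
It follows that the cover graph of the face lattice of every zonotope has a Hamiltonian cycle.
This establishes, for all zonotopes, a conjecture of Behrooznia, Brenner, Merino, M\"utze, Rieck and Verciani.
The proof rests on a decomposition of the bounded complex of an arrangement, with respect to a generic hyperplane at infinity, into bounded complexes of smaller rank.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A finite set~$\A$ of linear hyperplanes cuts a real vector space into polyhedral cones, the \definition{faces} of the \definition{hyperplane arrangement}~$\A$.
The full-dimensional faces are its \definition{regions}.
The \definition{face graph} of~$\A$ has one vertex for each face, and joins two faces when one is a facet of the other.
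The faces of~$\A$ correspond to the nonempty faces of a dual polytope, the \definition{zonotope} of~$\A$.

Much is known about walks through the regions.
Oriented away from a base region, the adjacency graph of the regions is the Hasse diagram of the poset of regions of P.~H.~Edelman~\cite{Edelman}.
A Hamiltonian path in this graph is a \definition{Gray code} for the regions.
J.~H.~Conway, N.~J.~A.~Sloane and A.~R.~Wilks~\cite{CSW} found such codes for Coxeter arrangements.
They were found for supersolvable arrangements by S.~Brenner, J.~Cardinal, T.~McConville, A.~Merino and T.~M\"utze~\cite{BCMMM}, and independently by V.~K\"orber, T.~Schnieders, J.~Stricker and J.~Walizadeh~\cite{KSSW}, who also treated restrictions of Coxeter arrangements.
In general they do not exist, already for graphical arrangements~\cite{SSW,MP}.

A.~Dermenjian, C.~Hohlweg, T.~McConville and V.~Pilaud~\cite{DHMP} extended the poset of regions to all faces.
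The Hasse diagram of their \definition{facial weak order} is a spanning subgraph of the face graph.
Passing from regions to faces leaves the lattice property unchanged: one implication is proved in~\cite{DHMP}, and the other by A.~Li and S.~Wang~\cite{LiWang}.
We show that for Gray codes the situation is different, since every obstruction disappears.

\begin{theorem}
\label{thm:main}
Let~$R$ and~$R'$ be two distinct regions of a real central hyperplane arrangement~$\A$.
Then the face graph of~$\A$ has a Hamiltonian path from~$R$ to~$R'$.
\end{theorem}

N.~Behrooznia, S.~Brenner, A.~Merino, T.~M\"utze, C.~Rieck and F.~Verciani conjectured that the cover graph of the face lattice of any polytope of positive dimension has a Hamiltonian cycle~\cite[Conjecture~1]{BBMMRV}.
They proved it for cubes, permutahedra of types~$A$ and~$B$, associahedra, cyclic polytopes, $3$-dimensional polytopes, graph associahedra of chordal graphs, and quotientopes.
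Theorem~\ref{thm:main} gives the following.

\begin{theorem}
\label{thm:zonotopes}
The cover graph of the face lattice of every zonotope of positive dimension has a Hamiltonian cycle.
\end{theorem}

Most of the families in~\cite{BBMMRV} are treated by zigzagging along the fibers of a tower of projections, and these fibers are paths.
An arbitrary arrangement has no such tower, and its regions can be cones over arbitrary polytopes.
We work instead with \definition{bounded complexes}, formed by the faces lying on one side of a generic hyperplane.

After fixing notation in Section~\ref{sec:graph}, we show in Section~\ref{sec:bounded} that a bounded complex splits into bounded complexes of rank one less (Proposition~\ref{prop:blocks}).
Sorting faces by an extreme vertex is a classical way to count regions, see C.~Greene and T.~Zaslavsky~\cite{GZ}.
The point here is to choose the sweep so that no piece is truncated by the boundary.

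Section~\ref{sec:cycles} is the heart of the article.
We construct a Hamiltonian cycle in every bounded complex of rank at least~$2$ (Theorem~\ref{thm:good}) by merging cycles of the pieces along $4$-cycles, a device already used in~\cite{CSW}.
One piece may have to receive arbitrarily many others, so the induction carries two conditions which guarantee that suitable edges are always available.
Theorems~\ref{thm:main} and~\ref{thm:zonotopes} are deduced in Section~\ref{sec:listing}.

Let us point out what is not proved here.
We do not decide the conjecture of~\cite{BBMMRV} for general polytopes.
Our paths need not stay inside the Hasse diagram of the facial weak order (see Question~\ref{q:fwo}).
Finally, we use linear sweeps and the existence of simplicial regions, so the proof does not apply to arbitrary oriented matroids.

\section{The face graph of a hyperplane arrangement}
\label{sec:graph}

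This section fixes the vocabulary and recalls how cycles are merged.
The book by G.~M.~Ziegler~\cite{Ziegler} contains the standard facts on arrangements and polytopes used below.

\subsection{Hyperplane arrangements}

Let~$\A$ be a finite set of linear hyperplanes in a real vector space~$V$ of dimension~$d \ge 1$.
Dividing by the intersection of all hyperplanes does not change the face graph.
We thus assume that~$\A$ is \definition{essential}, that is, this intersection is the origin~$\zero$, and we call~$d$ the \definition{rank} of~$\A$.

Faces are closed pointed cones.
The faces of dimension~$1$ are the \definition{rays}, and those of codimension~$2$, $1$ and~$0$ are the \definition{ridges}, \definition{panels} and \definition{regions}.
A \definition{facet} of a face~$F$ is a face~$E \subset F$ of dimension~$\dim F - 1$.
A region is \definition{simplicial} if it has exactly~$d$ rays.
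A panel~$F$ lies in exactly two regions.
Their union is convex and meets the hyperplane~$\vspan(F)$ in~$F$.

Two essential arrangements of rank~$d-1$ are derived from~$\A$.
\begin{itemize}
\item For~$H \in \A$, the \definition{restriction}~$\A^H$ consists of the traces on~$H$ of the other hyperplanes.
Its faces are the faces of~$\A$ contained in~$H$.
\item For a ray~$p$, the \definition{localization}~$\A_p$ consists of the images in~$V/\R p$ of the hyperplanes containing~$p$.
Taking images gives a poset isomorphism~$F \mapsto F/p$ from the faces of~$\A$ containing~$p$ to the faces of~$\A_p$.
It preserves codimension.
\end{itemize}

\subsection{Diamonds}

If~$E \subset G$ are faces with~$\dim G = \dim E + 2$, then exactly two faces~$F, F'$ lie strictly between them, and~$F \cap F' = E$.
These four faces form a $4$-cycle of the face graph, called a \definition{diamond}.
We call~$\{E,F\}$ and~$\{F',G\}$ \definition{parallel} edges.
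To \definition{switch} them is to replace them by~$\{E,F'\}$ and~$\{F,G\}$.
Switching parallel edges of two disjoint cycles produces a single cycle.
Repeating this gives the following statement.

\begin{lemma}
\label{lem:switch}
Let~$T$ be a tree whose nodes are pairwise disjoint cycles of the face graph.
For each edge~$\{C,C'\}$ of~$T$, choose an edge of~$C$ and a parallel edge of~$C'$.
If no edge is chosen twice, then switching all chosen pairs produces a single cycle on the same set of faces.
\end{lemma}

\section{Bounded complexes}
\label{sec:bounded}

We now introduce the complexes on which the induction takes place, and show how they split.

\subsection{Bounded complexes and their boundaries}

A linear form~$\varphi$ on~$V$ is \definition{generic} if it vanishes on no ray of~$\A$.

\begin{defn}
The \definition{bounded complex}~$\N = \N(\A,\varphi)$ of a generic form~$\varphi$ is the set of faces~$F$ of~$\A$ such that~$\varphi > 0$ on~$F \setm \zero$.
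Its \definition{rank} is that of~$\A$.
\end{defn}

The set~$\N$ contains~$\zero$ and is closed under taking subfaces.
Its nonzero faces meet the affine chart~$\{\varphi = 1\}$ in polytopes, and we identify each ray of~$\N$ with its point in this chart.
We also regard~$\N$ as an induced subgraph of the face graph.

\begin{lemma}
\label{lem:panel}
Every panel of~$\N$ lies in a region of~$\N$.
\end{lemma}

\begin{proof}
Otherwise each of the two regions containing the panel~$F$ has a point where~$\varphi < 0$.
These two points are not in~$F$, so they lie on opposite sides of~$\vspan(F)$.
The segment between them meets~$F$ at a point where~$\varphi < 0$, a contradiction.
\end{proof}

\begin{defn}
\label{def:boundary}
Let~$\N = \N(\A,\varphi)$.
\begin{itemize}
\item A \definition{boundary ray} is a ray of~$\N$ contained in a $2$-dimensional face which is not in~$\N$.
\item A \definition{boundary panel} is a panel of~$\N$ contained in a region which is not in~$\N$.
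This region is unique by Lemma~\ref{lem:panel}, and is called its \definition{outer region}.
\item A nonempty set of boundary panels is \definition{lit} if their outer regions have a common point~$u$ with~$\varphi(u) < 0$.
\end{itemize}
\end{defn}

\begin{example}
\label{ex:rank2}
Let~$\A$ consist of~$n \ge 2$ lines in the plane.
Then~$\N$ consists of~$\zero$, of~$n$ consecutive rays~$r_1, \dots, r_n$, and of the regions~$R_i = r_i + r_{i+1}$ for~$1 \le i < n$.
The boundary rays are~$r_1$ and~$r_n$, and they are also the boundary panels.
Their outer regions are opposite, so they meet only in~$\zero$.
Hence every lit set is a singleton.
\end{example}

\subsection{Blocks}
\label{subsec:blocks}

Assume that~$d \ge 2$.
Fix a hyperplane~$H \in \A$ and a linear form~$e$ with kernel~$H$.
The \definition{height} of a point~$x$ of the chart is~$\hgt(x) = |e(x)|$.
Since~$H$ cuts no face, the height is an affine function on each polytope of~$\N$.

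If a $2$-dimensional face~$E$ is not contained in~$H$, then~$\vspan(E) \cap H$ is the union of two opposite rays of~$\A$.
On this line~$e$ vanishes but~$\varphi$ does not, so~$e$ is not a multiple of~$\varphi$ on~$\vspan(E)$.
Thus no segment of~$\N$ outside~$H$ has constant height.
It follows that every face of~$\N$ not contained in~$H$ has a unique highest ray.

We partition~$\N$ into \definition{blocks}:
\begin{itemize}
\item the \definition{ground}~$\N_H$ consists of the faces of~$\N$ contained in~$H$;
\item for each ray~$p$ of~$\N$ not in~$H$, the block~$\N_p$ consists of the faces of~$\N$ whose highest ray is~$p$.
\end{itemize}
The ground has height~$0$, and~$\N_p$ has height~$\hgt(p)$.
If~$E \subseteq F$ are faces of~$\N$, then either they are in the same block, or the block of~$E$ is strictly lower than that of~$F$.

For a ray~$p$ of~$\N$ not in~$H$, set~$\varphi_p = \varphi - e/e(p)$.
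This form vanishes on~$p$, so it descends to~$V/\R p$.
For all~$x \in V$ in the closed half-space of~$H$ containing~$p$, we have
\begin{equation}
\label{eq:phip}
\varphi_p(x) = \varphi(x) - \frac{|e(x)|}{\hgt(p)} \le \varphi(x).
\end{equation}

\begin{proposition}
\label{prop:blocks}
Every block is a bounded complex of rank~$d-1$.
More precisely, $\N_H = \N(\A^H, \varphi|_H)$, the form~$\varphi_p$ is generic for~$\A_p$, and~$F \mapsto F/p$ is an isomorphism from~$\N_p$ onto~$\N(\A_p,\varphi_p)$.
\end{proposition}

\begin{proof}
The statement on the ground is clear.
A ray of~$\A_p$ has the form~$E/p$ for a $2$-dimensional face~$E \supset p$.
On the line~$\vspan(E) \cap H$, the form~$\varphi_p$ agrees with~$\varphi$ and is therefore nonzero.
Hence~$\varphi_p$ is generic.

Let~$F$ be any face containing~$p$, so that~\eqref{eq:phip} holds on~$F$.
The face~$F/p$ lies in~$\N(\A_p,\varphi_p)$ if and only if~$\varphi_p > 0$ on~$F \setm p$.
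By~\eqref{eq:phip}, this holds if and only if~$\varphi > 0$ on~$F \setm \zero$ and all points of~$F$ in the chart, other than~$p$, are lower than~$p$.
This is the condition~$F \in \N_p$.
\end{proof}

We use this isomorphism to speak of boundary rays, boundary panels and lit sets of a block.
Note that the regions and panels of~$\N_p$ are regions and panels of~$\A$, whereas the regions of the ground are panels of~$\A$.

\begin{defn}
Let~$\cS$ be a set of faces of the same dimension.
An \definition{exit} of~$\cS$ is an edge~$\{E,F\}$ of the face graph such that~$F \in \cS$ and~$E$ is a facet of~$F$ contained in no other member of~$\cS$.
\end{defn}

\begin{lemma}
\label{lem:highest}
Let~$\cS \subseteq \N$ be a nonempty set of faces of the same dimension, and let~$\cB$ be a block of maximal height among those meeting~$\cS$.
An exit of~$\cS \cap \cB$ with both ends in~$\cB$ is an exit of~$\cS$.
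\end{lemma}

\begin{proof}
A face of~$\N$ containing a face of~$\cB$ lies in~$\cB$ or in a strictly higher block.
\end{proof}

\subsection{Pyramidal blocks}

A block~$\N_p$ is \definition{pyramidal} if, in each of its regions, all rays other than~$p$ lie in~$H$.
An \definition{anchor} of a block~$\N_p$ is a simplicial region of~$\N_p$ having a facet contained in~$H$.
The first assertion below is a special case of a theorem of R.~W.~Shannon~\cite{Shannon}.

\begin{lemma}
\label{lem:simplex}
Every bounded complex contains a simplicial region, and every pyramidal block has an anchor.
\end{lemma}

\begin{proof}
We argue by induction on the rank, the case of rank~$1$ being clear.
Let~$\N_p$ be pyramidal.
By Proposition~\ref{prop:blocks} and induction, it has a region~$R$ such that~$R/p$ is simplicial.
The region~$R$ is a pyramid with apex~$p$ over~$R \cap H$, and the projection maps~$R \cap H$ isomorphically onto~$R/p$.
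Hence~$R$ is an anchor.

It remains to find a pyramidal block.
Since~$\A$ is essential, some ray of~$\N$ is not in~$H$.
If~$p$ is a lowest such ray, then~$\N_p$ is pyramidal.
\end{proof}

\section{Hamiltonian cycles in bounded complexes}
\label{sec:cycles}

We prove here that every bounded complex of rank at least~$2$ is Hamiltonian, in a strengthened form suited to induction.

\subsection{Good cycles}

The edges of a given cycle are called its \definition{links}.
In a Hamiltonian cycle of~$\N$, each region is linked to exactly two of its facets.

\begin{defn}
\label{def:good}
A \definition{good cycle} of~$\N$ is a Hamiltonian cycle of~$\N$ in which, at each region, one link is declared \definition{reserved} and the other \definition{free}, so that:
\begin{enumerate}[label=(G\arabic*)]
\item every nonempty set of regions of~$\N$ has an exit which is a reserved link;
\item every lit set of boundary panels of~$\N$ has an exit which is a link.
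\end{enumerate}
A link is \definition{spare} if~(G2) can be satisfied without using it.
\end{defn}

An edge~$\{F,R\}$ between a region~$R \in \N$ and one of its facets~$F$ is \definition{admissible} if~$R$ is simplicial or~$F$ is a boundary panel.

\begin{theorem}
\label{thm:good}
Let~$\N$ be a bounded complex of rank~$d \ge 2$.
\begin{enumerate}
\item \label{it:ray} For any boundary ray~$r$, some good cycle of~$\N$ contains the link~$\{\zero,r\}$.
\item \label{it:top} For any admissible edge~$\{F,R\}$, some good cycle of~$\N$ contains~$\{F,R\}$ as a free link.
\end{enumerate}
Moreover, if~$d \ge 3$ and a ray~$w$ of~$\N$ is given, then in~\eqref{it:ray} and in~\eqref{it:top} the cycle can be chosen to have a spare link between~$w$ and a $2$-dimensional face.
\end{theorem}

The last assertion has content only for~$d = 3$.
Indeed, at least one of the two links at~$w$ leads to a $2$-dimensional face.
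For~$d \ge 4$ this face is not a panel, so the link is spare.

We first treat small ranks.
We then describe three ways to attach a block to a lower one, and finally combine them.

\subsection{Small ranks}

\begin{lemma}
\label{lem:rank2}
Theorem~\ref{thm:good} holds for~$d = 2$.
In~\eqref{it:ray}, the cycle can be chosen so that no reserved link contains~$r$.
\end{lemma}

\begin{proof}
With the notation of Example~\ref{ex:rank2}, take the cycle
\[
\zero, \; r_1, \; R_1, \; r_2, \; \dots, \; R_{n-1}, \; r_n, \; \zero.
\]
Reserve either all links~$\{r_{i+1},R_i\}$ or all links~$\{r_i,R_i\}$.
Both choices satisfy~(G1), and~(G2) holds because lit sets are singletons.
Any given edge~$\{F,R\}$ is free for one of the two choices.
Likewise, one of them avoids a given boundary ray.
\end{proof}

In rank~$3$ we use a planar argument.
A different statement for $3$-dimensional polytopes is obtained by planar methods in~\cite{BBMMRV}.

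\begin{lemma}
\label{lem:rank3}
Let~$d = 3$.
Then Theorem~\ref{thm:good}\,\eqref{it:top} holds with a spare link at any given ray~$w$, and Theorem~\ref{thm:good}\,\eqref{it:ray} holds with a spare link at any given ray~$w \ne r$.
\end{lemma}

\begin{proof}
In the chart~$\{\varphi = 1\}$ we see a line arrangement in which any two lines meet and no point lies on all lines.
We call the nonzero faces of~$\N$ points, segments and polygons.
The points and segments form a plane graph whose bounded faces are the polygons.
This graph is $2$-connected.
Indeed, given a point~$x$, every other point lies on a line avoiding~$x$, and any two such lines meet.
Hence the polygons tile a disk, whose boundary cycle consists of the boundary panels.

In a cell decomposition of a disk with more than one $2$-cell, at least two $2$-cells meet the boundary of the disk in a single arc~\cite[Section~17]{Moise}.
Removing such cells one at a time, we see that the polygons can be ordered~$P_0, P_1, \dots$, with~$P_0$ arbitrary, so that each union~$K_j = P_0 \cup \dots \cup P_j$ is a disk and each~$P_{j+1}$ meets~$K_j$ in an arc.

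We choose~$P_0$ and a cyclic labeling~$x_1, \dots, x_k$ of its vertices with~$w \notin \{x_1,x_k\}$.
For~\eqref{it:ray}, take~$P_0$ containing~$r$, put~$x_k = r$, and let~$x_1$ be a neighbor of~$r$ other than~$w$.
For~\eqref{it:top}, take~$P_0 = R$, with~$F = x_kx_1$ if~$w$ is not an end of~$F$, and with~$F = x_{k-1}x_k$ and~$x_{k-1} = w$ otherwise.
Start with the cycle
\[
\zero, \; x_1, \; x_1x_2, \; x_2, \; \dots, \; x_{k-1}, \; x_{k-1}x_k, \; P_0, \; x_kx_1, \; x_k, \; \zero.
\]
Reserve one of the two links at~$P_0$, which in~\eqref{it:top} is the one different from~$\{F,R\}$.
Orient the boundary of~$P_0$ from~$x_{i+1}$ to~$x_i$, with indices modulo~$k$.
Then each boundary segment is linked to its head.

We extend the cycle from~$K_j$ to~$K_{j+1}$, keeping this last property.
Let the arc~$P_{j+1} \cap K_j$ run from~$y$ to~$y'$ along the oriented boundary of~$K_j$, and let~$s$ be its last segment.
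Write the rest of the boundary of~$P_{j+1}$ as~$y, s_1, z_1, \dots, z_{l-1}, s_l, y'$, alternating points and segments.
Replace the link~$\{s,y'\}$ by the path
\[
s, \; P_{j+1}, \; s_1, \; z_1, \; \dots, \; z_{l-1}, \; s_l, \; y',
\]
and reserve~$\{s_1,P_{j+1}\}$.
Each boundary segment of~$K_{j+1}$ is again linked to its head.
Links at~$\zero$ or at a polygon are never removed, so the final cycle contains the required link.

The reserved link of the last polygon of a nonempty set of polygons is an exit of this set.
This gives~(G1).

For~(G2), we claim that the set of all boundary panels is not lit.
Choose any~$H \in \A$ and a highest block~$\N_p$.
It has rank~$2$, so it has two boundary panels.
Their outer regions contain~$p$ and are not in~$\N_p$, so they are not in~$\N$.
By Example~\ref{ex:rank2} they meet only in~$p$, which proves the claim.
A lit set is therefore a nonempty proper subset of the boundary cycle.
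It contains a segment whose successor it does not contain, and the link from this segment to its head is an exit.

Finally, $w$ is not linked to~$\zero$, so it is linked to two segments.
At most one of them is a boundary segment with head~$w$.
The link to the other one is spare.
\end{proof}

\subsection{Attaching a block}

Let~$d \ge 3$, and fix a hyperplane~$H \in \A$ as in Section~\ref{subsec:blocks}.
The first lemma attaches a block to the ground through an anchor.

\begin{lemma}
\label{lem:attachGround}
Let~$R$ be an anchor of~$\N_p$, and let~$F = R \cap H$.
Each edge~$\{E,F\}$, with~$E$ a facet of~$F$, is parallel to an admissible edge~$\{F',R\}$ of~$\N_p$.
Conversely, each edge~$\{F',R\}$ of~$\N_p$ is parallel to an admissible edge~$\{E,F\}$ of the ground.
\end{lemma}

\begin{proof}
The cones~$R$, $F$ and~$R/p$ are simplicial.
Take~$F' = E + p$ in the first case and~$E = F' \cap H$ in the second.
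\end{proof}

The second lemma is the reason for condition~(G2).
It allows one block to receive any number of higher blocks.
Denote by~$\cD_p$ the set of all facets of regions of~$\N_p$ that do not contain~$p$.
They lie in blocks lower than~$\N_p$.

\begin{lemma}
\label{lem:attachPanel}
Suppose that~$\N_p$ is not pyramidal.
\begin{enumerate}
\item A block of maximal height meeting~$\cD_p$ is not the ground.
If we denote it by~$\N_q$, then~$\cD_p \cap \N_q$ is a lit set of boundary panels of~$\N_q$.
\item Each exit~$\{E,F\}$ of~$\cD_p \cap \N_q$ with both ends in~$\N_q$ is parallel to an admissible edge~$\{F',R\}$ of~$\N_p$.
The two regions containing~$F$ lie in~$\N_q$ and in~$\N_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some region of~$\N_p$ has a ray which is neither~$p$ nor in~$H$.
A facet of this region containing that ray but not~$p$ belongs to~$\cD_p$ and is not in the ground.
This gives the first assertion.

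Each~$F \in \cD_p \cap \N_q$ is a facet of a region~$R \in \N_p$.
So~$F$ is a boundary panel of~$\N_q$ with outer region~$R$, and its other region is in~$\N_q$ by Lemma~\ref{lem:panel}.
All these outer regions contain~$p$.
As~$p$ is higher than~$q$ and on the same side of~$H$, equation~\eqref{eq:phip} gives~$\varphi_q(p) < 0$.
Hence~$\cD_p \cap \N_q$ is lit.

Now let~$\{E,F\}$ be an exit as in the statement.
By Lemma~\ref{lem:highest}, $F$ is the only member of~$\cD_p$ containing~$E$.
Let~$F'$ be the second facet of~$R$ containing~$E$.
As~$F' \notin \cD_p$, we have~$p \subset F'$, so that~$F' \in \N_p$.

We show that~$F'$ is a boundary panel of~$\N_p$.
Suppose instead that the second region~$\tilde R$ containing~$F'$ is in~$\N_p$, and let~$\tilde F$ be the second facet of~$\tilde R$ containing~$E$.
Since~$\tilde F \cap F' = E$ does not contain~$p$, neither does~$\tilde F$.
Thus~$\tilde F \in \cD_p$, which forces~$\tilde F = F$.
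But then the distinct regions~$R$ and~$\tilde R$ share the two facets~$F$ and~$F'$, which is impossible.
\end{proof}

Lemma~\ref{lem:attachPanel} uses a free link of~$\N_p$, and we can prescribe only one such link.
The third lemma attaches a block using faces of small dimension instead.

\begin{lemma}
\label{lem:attachRay}
Suppose that~$\N_p$ is not pyramidal.
Among the $2$-dimensional faces~$w = p + q$ of~$\N_p$, choose one for which the ray~$q$ has maximal height.
Then~$q$ is not in~$H$.
For every $3$-dimensional face~$W \in \N_p$ containing~$w$, the edge~$\{w,W\}$ is parallel to an edge~$\{q,w'\}$ of~$\N_q$ such that~$w'/q$ is a boundary ray of~$\N(\A_q,\varphi_q)$.
\end{lemma}

\begin{proof}
Some region of~$\N_p$ has a ray other than~$p$ of positive height.
In the chart, this vertex is joined to the highest vertex~$p$ of the region by an ascending path of segments.
The last vertex before~$p$ has positive height, so~$\hgt(q) > 0$.

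In the chart, $W$ is a polygon with highest vertex~$p$.
Let~$w' = q + q'$ be its second side at~$q$.
This side does not have constant height.
If~$q'$ were higher than~$q$, then both neighbors of~$q$ would be higher than~$q$, and~$q$ would be the unique lowest vertex of~$W$.
The other neighbor of~$p$ in~$W$ would then contradict the choice of~$q$.
Hence~$w' \in \N_q$.
Finally, $w'$ is a facet of~$W$ and~$W \notin \N_q$, so~$w'/q$ is a boundary ray.
\end{proof}

\subsection{The induction}

We prove Theorem~\ref{thm:good} by induction on~$d$.
By Lemmas~\ref{lem:rank2} and~\ref{lem:rank3}, it remains to prove~\eqref{it:ray} for~$d \ge 3$, with a spare link at~$r$ when~$d = 3$, and to prove~\eqref{it:top} for~$d \ge 4$.

We shall choose a hyperplane~$H$, a good cycle~$C_H$ of the ground, and a good cycle~$C_p$ of each block~$\N_p$.
Each block~$\N_p$ will be \definition{attached} to a lower block, which means that we select a link of~$C_p$ and a parallel link in the cycle of that block.
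Some blocks will be \definition{anchored}: they receive an anchor~$R_p$, and we set~$F_p = R_p \cap H$.
The first choices depend on three cases.

\subsubsection{First case: a boundary ray~$r$ is given}

Let~$X \notin \N$ be a $2$-dimensional face containing~$r$.
Since~$d \ge 3$, we can choose~$H \in \A$ containing~$X$.
Then~$r$ is a boundary ray of the ground, and we choose~$C_H$ containing~$\{\zero,r\}$.
When~$d = 3$, we also require that no reserved link of~$C_H$ contains~$r$, as Lemma~\ref{lem:rank2} allows.

\subsubsection{Second case: $\{F,R\}$ is given and~$R$ is simplicial}

Take~$H = \vspan(F)$, and let~$p$ be the ray of~$R$ not in~$F$.
We anchor~$\N_p$ with~$R_p = R$, so that~$F_p = F$.
Let~$C_H$ be any good cycle of the ground.
One exists by induction and Lemma~\ref{lem:simplex}.

\subsubsection{Third case: $\{F,R\}$ is given and~$R$ is not simplicial}

Here~$F$ is a boundary panel and~$d \ge 4$.
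Take any~$H \in \A$ other than~$\vspan(F)$, and let~$\N_{p_0}$ be the block of~$F$.
By Lemma~\ref{lem:panel} applied to this block, one of the two regions containing~$F$ lies in~$\N_{p_0}$.
It must be~$R$, as the other one is not in~$\N$.
Thus~$\{F,R\}$ is an admissible edge of~$\N_{p_0}$.

As long as~$\N_{p_i}$ is not pyramidal, let~$w_i = p_i + p_{i+1}$ be the face given by Lemma~\ref{lem:attachRay}.
Heights decrease, so we reach a pyramidal block~$\N_{p_m}$, with~$m \ge 0$.
We choose the cycles~$C_{p_0}, \dots, C_{p_m}$ in this order.
The cycle~$C_{p_0}$ is required to contain~$\{F,R\}$ as a free link.
For~$i < m$, the cycle~$C_{p_i}$ is also required to have a spare link~$\{w_i,W_i\}$ with~$\dim W_i = 3$.
This is possible because the blocks have rank at least~$3$.
Let~$\{p_{i+1},w_i'\}$ be the parallel edge given by Lemma~\ref{lem:attachRay}.
Using Theorem~\ref{thm:good}\,\eqref{it:ray} in rank~$d-1$, we require~$C_{p_{i+1}}$ to contain it.
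These two links attach~$\N_{p_i}$ to~$\N_{p_{i+1}}$.

Finally, anchor~$\N_{p_m}$ by Lemma~\ref{lem:simplex}, and let~$\{F'_{p_m},R_{p_m}\}$ be the free link of~$C_{p_m}$ at the anchor.
It differs from~$\{F,R\}$ because~$R$ is not simplicial.
By Lemma~\ref{lem:attachGround} it is parallel to an admissible edge~$\{E_{p_m},F_{p_m}\}$ of the ground.
We choose~$C_H$ containing this edge as a free link, which attaches~$\N_{p_m}$ to the ground.

\subsubsection{The remaining blocks}

From now on the three cases are treated together.
Anchor all pyramidal blocks that are not yet anchored.
A region of the ground is a panel of~$\A$, so it equals~$F_p$ for at most two anchored blocks~$\N_p$.
It also has two links in~$C_H$.
We can therefore assign a link~$\{E_p,F_p\}$ of~$C_H$ to each anchored block so that
\begin{equation}
\label{eq:rule}
\parbox{0.85\textwidth}{different blocks receive different links, and the reserved link at~$F_p$ is assigned only if both regions containing~$F_p$ are anchors in use.}
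\end{equation}
In the third case, $\N_{p_m}$ keeps the free link that it already has.
For every other anchored block, Lemma~\ref{lem:attachGround} gives an admissible edge~$\{F_p',R_p\}$ parallel to~$\{E_p,F_p\}$.
We choose~$C_p$ containing it as a free link, which attaches~$\N_p$ to the ground.

The blocks still without a cycle are not pyramidal.
We treat them by increasing height.
For such a block~$\N_p$, let~$\N_q$ be given by Lemma~\ref{lem:attachPanel}.
The cycle~$C_q$ has already been chosen.
By~(G2), it has a link~$\{E_p,F_p\}$ which is an exit of~$\cD_p \cap \N_q$.
If~$q = p_i$ with~$i < m$ in the third case, we take this link different from the spare link~$\{w_i,W_i\}$.
By Lemma~\ref{lem:attachPanel}, it is parallel to an admissible edge~$\{F_p',R_p\}$ of~$\N_p$.
We choose~$C_p$ containing this edge as a free link, which attaches~$\N_p$ to~$\N_q$.

\subsubsection{End of the proof}

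Each block other than the ground is now attached to one lower block, so the attachments form a tree.
The selected links are:
\begin{enumerate}[label=(\alph*)]
\item the links~$\{E_p,F_p\}$ of~$C_H$, for the anchored blocks;
\item the links~$\{E_p,F_p\}$ of the cycles~$C_q$, given by Lemma~\ref{lem:attachPanel};
\item at most one free link~$\{F_p',R_p\}$ in each cycle~$C_p$;
\item in the third case, the links~$\{w_i,W_i\}$ and~$\{p_{i+1},w_i'\}$ for~$i < m$.
\end{enumerate}
No link is selected twice.
For type~(a) this is part of~\eqref{eq:rule}.
For type~(b), the panel~$F_p$ determines~$p$ by Lemma~\ref{lem:attachPanel}.
Links of types~(b) and~(c) join faces of dimensions~$(d-2,d-1)$ and~$(d-1,d)$, respectively.
Those of type~(d) have dimensions~$(2,3)$ or~$(1,2)$, and occur only for~$d \ge 4$.
The only possible coincidence is thus between type~(b) and a link~$\{w_i,W_i\}$, and we avoided it.

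By Lemma~\ref{lem:switch}, switching the selected pairs gives a Hamiltonian cycle~$C$ of~$\N$.
No reserved link of a cycle~$C_p$ was removed.
We declare these links to be the reserved links of~$C$, and check the required properties.

\medskip\noindent
\boxed{\textbf{The prescribed link}}
In the first case, $\{\zero,r\}$ is not removed, since links of type~(a) have dimensions~$(d-2,d-1)$ and~$d \ge 3$.
In the second case, the switch attaching~$\N_p$ creates the link~$\{F_p,R_p\} = \{F,R\}$, which is free.
In the third case, the free link~$\{F,R\}$ of~$C_{p_0}$ is not removed.

\medskip\noindent
\boxed{\textbf{Condition (G1)}}
Given a nonempty set of regions, apply~(G1) in a highest block meeting it, and then Lemma~\ref{lem:highest}.

\medskip\noindent
\boxed{\textbf{Condition (G2)}}
Let~$\cS$ be a lit set of~$\N$, and let~$u$ be a common point of its outer regions with~$\varphi(u) < 0$.

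Suppose first that~$\cS$ is contained in the ground.
It is then a set of regions of the ground, so by~(G1) it has an exit~$\{E,G\}$, with~$G \in \cS$, which is a reserved link of~$C_H$.
Only one of the two regions of~$\A$ containing~$G$ is in~$\N$.
By~\eqref{eq:rule}, this link was not removed.

Otherwise, let~$\N_q$ be a highest block meeting~$\cS$.
The members of~$\cS \cap \N_q$ are boundary panels of~$\N_q$, with the same outer regions as in~$\N$.
These regions contain both~$q$ and~$u$, so~\eqref{eq:phip} gives~$\varphi_q(u) \le \varphi(u) < 0$.
Hence~$\cS \cap \N_q$ is lit in~$\N_q$.
By~(G2) it has an exit~$\{E,G\}$, with~$G \in \cS$, which is a link of~$C_q$.
We may take it different from the spare link of type~(d), if~$C_q$ has one.
It is not of type~(b) either, because both regions containing a panel~$F_p$ of that type lie in~$\N$, whereas~$G$ is a boundary panel of~$\N$.
So it is a link of~$C$, and it is an exit of~$\cS$ by Lemma~\ref{lem:highest}.

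\medskip\noindent
\boxed{\textbf{The spare link at~$r$ for~$d = 3$}}
The exits just found are reserved links of~$C_H$ or links of the cycles~$C_q$.
In the first case with~$d = 3$, none of them has~$r$ as an end.
Hence any link of~$C$ between~$r$ and a $2$-dimensional face is spare.

\medskip
This completes the proof of Theorem~\ref{thm:good}. \qed

\section{Listing all faces}
\label{sec:listing}

It remains to pass from bounded complexes to the whole arrangement.

\subsection{Paths between two regions}

A generic hyperplane splits the faces into two bounded complexes and the faces that it crosses.
The latter form an arrangement of smaller rank, and we insert both bounded complexes at its origin.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on the rank~$d$.
For~$d = 1$, the path is~$R, \zero, R'$.
For~$d = 2$, list the regions and rays in cyclic order as~$R_0, r_1, R_1, \dots, R_{k-1}, r_k$, with~$R = R_0$ and~$R' = R_j$.
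Then the path is
\[
R_0, \; r_1, \; R_1, \; \dots, \; R_{j-1}, \; r_j, \; \zero, \; r_k, \; R_{k-1}, \; \dots, \; r_{j+1}, \; R_j.
\]

Let~$d \ge 3$.
Choose interior points of~$R$ and~$R'$ whose linear span contains no ray of~$\A$, and then a generic form~$\varphi$ vanishing at these two points.
Let~$U = \ker \varphi$.
Call a face \definition{crossing} if~$\varphi$ takes both signs on it.
Every face other than~$\zero$ lies in exactly one of~$\N(\A,\varphi)$, $\N(\A,-\varphi)$ and the set of crossing faces.

The traces on~$U$ of the hyperplanes of~$\A$ form an essential arrangement of rank~$d-1$.
The map~$F \mapsto F \cap U$ is a poset isomorphism from the crossing faces to the nonzero faces of this arrangement, and it lowers dimensions by one.
By induction, the face graph of this arrangement has a Hamiltonian path from~$R \cap U$ to~$R' \cap U$.
Let~$X \cap U$ and~$Y \cap U$ be the predecessor and the successor of~$\zero$ on this path, where~$X$ and~$Y$ are $2$-dimensional crossing faces.
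Removing~$\zero$, we get two disjoint paths in the face graph of~$\A$, one from~$R$ to~$X$ and one from~$Y$ to~$R'$.
Together they cover the crossing faces.

Let~$x$ be the ray of~$X$ on which~$\varphi$ is positive, and let~$y$ be the ray of~$Y$ on which~$\varphi$ is negative.
They are boundary rays of~$\N(\A,\varphi)$ and~$\N(\A,-\varphi)$, respectively.
Apply Theorem~\ref{thm:good}\,\eqref{it:ray} to each, and remove the links~$\{\zero,x\}$ and~$\{\zero,y\}$.
We obtain a Hamiltonian path of~$\N(\A,\varphi)$ from~$x$ to~$\zero$, and one of~$\N(\A,-\varphi)$ from~$\zero$ to~$y$.
The concatenation
\[
R, \; \dots, \; X, \; x, \; \dots, \; \zero, \; \dots, \; y, \; Y, \; \dots, \; R'
\]
is the required path.
\end{proof}

\subsection{Zonotopes}

A \definition{zonotope} is a Minkowski sum of finitely many segments.
Its normal fan is the fan of the arrangement of hyperplanes orthogonal to these segments~\cite[Section~7.3]{Ziegler}.

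\begin{proof}[Proof of Theorem~\ref{thm:zonotopes}]
The nonempty faces of the zonotope correspond to the faces of this arrangement, with inclusions reversed, and its vertices correspond to the regions.
The cover graph of its face lattice is therefore the face graph together with one more vertex, the empty face, adjacent to all regions.
Joining the empty face to both ends of a path from Theorem~\ref{thm:main} gives a Hamiltonian cycle.
\end{proof}

The same holds for polars of zonotopes, since they have the same cover graphs.

The faces of the graphical arrangement of a graph are encoded by a partition of the vertices into connected parts, together with an acyclic orientation of the quotient graph.
Passing to a facet merges two adjacent parts and keeps the orientation of the remaining edges.
This gives the following listing.

\begin{corollary}
For any finite graph with at least one edge, the pairs formed by a partition into connected parts and an acyclic orientation of the quotient can be listed so that each step merges two parts or splits one part in two, keeping the orientation of all other edges.
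The list can start and end at any two distinct acyclic orientations of the graph.
\end{corollary}

\begin{example}
The zonotope of the $4$-cycle is the rhombic dodecahedron.
Its graph is bipartite with classes of sizes~$8$ and~$6$, so the $14$ regions of the arrangement have no Gray code.
In contrast, its $51$ faces have a Gray code between any two distinct regions.
\end{example}

\subsection{The facial weak order}

For a base region~$B$, the facial weak order has minimum~$B$ and maximum~$-B$.
Its cover relations are those edges of the face graph whose two ends have the same minimal region or the same maximal region in the poset of regions~\cite{DHMP}.
Theorem~\ref{thm:main} gives a Hamiltonian path from~$B$ to~$-B$, but our switches take no account of this condition.
We leave the following refinement open.

\begin{question}
\label{q:fwo}
Does the undirected Hasse diagram of the facial weak order always have a Hamiltonian path from~$B$ to~$-B$?
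\end{question}

\end{document}
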